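\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cO{\mathcal{O}}
\def\br{\mathbf{r}}
\def\bs{\mathbf{s}}
\def\bt{\mathbf{t}}
\def\bu{\mathbf{u}}
\def\bz{\mathbf{z}}
\def\rev{\widetilde}

\title{Optimal lexicographic characterizations of\\ finite and infinite episturmian words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glen, Justin, and Pirillo showed that a finite word over a $k$-letter alphabet is episturmian exactly when one auxiliary word satisfies a lexicographic inequality for each of the $k!$ orders of the alphabet. We find the optimal form of this theorem. For $k\ge3$ and a word of length $n$, it is enough to use $2k$ orders, to compare $\lfloor n/2\rfloor$ letters, and to choose the auxiliary word for three letters at a time. None of these numbers can be lowered, and no criterion of any kind can be based on the minimal factors for fewer than $2k$ orders. We then let the auxiliary word depend on the order, and classify the recurrent words satisfying the resulting two-sided inequalities. This completes a classification begun by Richomme and answers a question of his in the negative.
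\end{abstract}

\section{Introduction}

The \emph{episturmian words} of Droubay, Justin, and Pirillo \cite{DJP} carry much of the theory of Sturmian words over to arbitrary finite alphabets. Their main examples are the \emph{Arnoux--Rauzy sequences} \cite{AR}; see \cite{GJ} for a survey. Like Sturmian words, they can be recognized from their lexicographically extremal factors. In this paper, we determine how much lexicographic information is needed to do so.

On two letters $a<b$, an infinite word $\bt$ is balanced if and only if
\begin{equation}\label{eq:two}
a\bu\le\min(\bt)\le\max(\bt)\le b\bu
\end{equation}
for some infinite word $\bu$; the history of this fact is told in \cite{AG}. On an alphabet $\cA$ of $k$ letters, the known results use all $k!$ orders. Let $a$ denote the least letter of the order under consideration. Pirillo \cite{P} proved that $\bs$ is standard episturmian if and only if $a\bs\le\min(\bs)$ for every order, and Justin and Pirillo \cite{JPar} showed that equality characterizes the standard Arnoux--Rauzy sequences. Glen \cite{G} determined the \emph{fine} words, for which $a^{-1}\min(\bt)$ does not depend on the order. The main theorem of Glen, Justin, and Pirillo \cite{GJP} says that a finite word $w$ is episturmian if and only if there is a word $u$ such that, for every order, $\min(w)$ is at least the prefix of $au$ of the same length. We call $u$ a \emph{witness}.

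We sharpen this theorem in three ways (Theorem~\ref{T:main}). For $k\ge3$, the $k!$ orders may be replaced by $2k$ of them. Only the first $\lfloor |w|/2\rfloor$ letters of each $\min(w)$ matter. Finally, the witness need only be common to the orders belonging to three letters at a time, or alternatively to any three of the $k!$ orders. Each bound is optimal. That $2k$ orders suffice is the easy part. We also find exactly which sets of orders suffice, and the answer is the same for the theorems of \cite{GJP}, \cite{P}, and \cite{JPar}. For any other set, an episturmian word and a non-episturmian word can have identical minima (Theorem~\ref{T:orders}).

One would like to go further and require only \eqref{eq:two} for each order separately, with $a$ and $b$ the extreme letters and with $\bu$ depending on the order. In the case of equality, this does characterize fine words if $k\ne3$, but not if $k=3$ (Theorem~\ref{T:fine}). In general new words appear, and we classify the recurrent ones (Theorem~\ref{T:class}).

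The closest earlier work in this direction is that of Richomme \cite{R}. He characterized recurrent episturmian words by a local balance property, and sketched the version for finite words; our Lemma~\ref{L:local} is a quantitative form of that version. He also introduced a weaker \emph{Property $\mathcal P$}, which turns out to be equivalent to the order-by-order condition above. He reduced the study of recurrent words with Property $\mathcal P$ to a class of ternary words, left that class undetermined, and asked whether it consists of suffixes of morphic images of recurrent balanced binary words. Theorem~\ref{T:class} determines the class, and Proposition~\ref{P:3n} gives a negative answer.

Section~2 fixes notation and lists the results we quote. Section~3 proves the sharp characterization, and Section~4 describes the sets of orders that suffice. Witnesses depending on the order are treated in Section~5, and the classification is carried out in Section~6.

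\section{Preliminaries}

\subsection{Words and orders}

Throughout, $\cA$ is an alphabet with $k\ge2$ letters. For a finite or infinite word $w$, we write $F(w)$ for its set of factors and $w_{[j]}$ for its prefix of length $j$. For finite $w$, the reversal is $\rev w$ and the number of occurrences of a letter $e$ is $|w|_e$. A word $p$ is \emph{left special} in $w$ if $yp,y'p\in F(w)$ for two distinct letters $y,y'$. An infinite word is \emph{recurrent} if each factor occurs infinitely often, and \emph{uniformly recurrent} if it does so with bounded gaps. Its \emph{complexity} is the number of its factors of length $n$.

An \emph{order} is a total order on $\cA$, extended lexicographically to words. The least factor of $w$ of length $j$ is $\min(w|j)$. We let $\min(w)$ be the longest word, finite or infinite, whose prefix of each length $j$ is $\min(w|j)$, and we let $\max(w)$ be $\min(w)$ for the opposite order. If $w$ is finite, then $\min(w)$ occurs in $w$ only as a suffix, since otherwise it could be prolonged \cite{GJP}.

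\begin{defn}
Let $<$ be an order with least letter $a$, and let $h\le\infty$. An infinite word $\bu$ is a \emph{witness} for $w$ and $<$ \emph{up to length $h$} if $a\bu_{[j-1]}\le\min(w|j)$ for all integers $j$ with $1\le j\le\min(h,|w|)$. When no length is mentioned, $h=\infty$.
\end{defn}

Equivalently:
\begin{equation}\label{eq:W}
\text{if $apy\in F(w)$, $|apy|\le h$, and $px$ is a prefix of $\bu$, then $x\le y$.}
\end{equation}
For infinite $w$ and $h=\infty$, this says that $a\bu\le\min(w)$. For finite $w$, put $m=\min(w)$. Every factor longer than $m$ begins with a word of length $|m|$ strictly greater than $m$. The definition therefore reduces to the single inequality $a\bu_{[j-1]}\le m_{[j]}$ with $j=\min(h,|m|)$. For $h=\infty$ this is the inequality of \cite{GJP}; taking $\bu$ infinite is only a convenience.

\subsection{Episturmian words}

An infinite word is \emph{episturmian} if its set of factors is closed under reversal and contains at most one left special word of each length. It is \emph{standard} if, in addition, its left special factors are prefixes. A \emph{finite episturmian} word is a factor of an episturmian word. An infinite word is episturmian \emph{in the wide sense} if all its factors are finite episturmian.

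For a letter $x$, let $\psi_x$ and $\bar\psi_x$ be the morphisms fixing $x$ and sending each $y\ne x$ to $xy$ and to $yx$, respectively. These and the permutations of $\cA$ generate the \emph{episturmian morphisms}. A letter is \emph{separating} for $w$ if it occurs in every factor of length $2$. We use the following results.

\begin{enumerate}[(E1)]
\item Every episturmian word has a separating letter, and has the same factors as some standard one. Each $\psi_x$ preserves standard episturmian words. Every letter begins some standard Arnoux--Rauzy sequence on $\cA$, and these sequences are uniformly recurrent standard episturmian words \cite{DJP,JP}. In particular, $x^Nyx^N$ is finite episturmian for all letters $x,y$.
\item A word $\bs$ is standard episturmian if and only if it is its own witness for every order \cite{P}. It is a standard Arnoux--Rauzy sequence on $\cA$ if and only if $\min(\bs)=a\bs$ for every order, where $a$ is the least letter \cite{JPar}.
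\item A word that is finite episturmian, or episturmian in the wide sense, has a witness common to all orders \cite{GJP}.
\end{enumerate}

\section{A sharp characterization of finite episturmian words}

\begin{defn}
A set $\cO$ of orders is \emph{complete} if, for all letters $a,x,y$ with $x\notin\{a,y\}$, some order in $\cO$ has least letter $a$ and satisfies $y<x$.
\end{defn}

For $k\ge3$, a complete set contains at least two orders with each given least letter. Two are enough, provided that they are opposite on the remaining letters. Thus the smallest complete sets have exactly $2k$ elements.

\begin{thm}\label{T:main}
Let $\cO$ be a complete set of orders, let $w$ be a finite word, and let $h\ge\lfloor|w|/2\rfloor$. The following properties are equivalent:
\begin{enumerate}[(i)]
\item $w$ is episturmian;
\item the orders in $\cO$ have a common witness for $w$ up to length $h$;
\item for each set $\cB$ of at most three letters, the orders in $\cO$ with least letter in $\cB$ have a common witness for $w$ up to length $h$;
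\item any three orders on $\cA$, distinct or not, have a common witness for $w$ up to length $h$.
\end{enumerate}
The same holds for infinite $w$, with $h=\infty$ and with (i) taken in the wide sense.
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{L:complete}
Let $\cO$ be complete and let $a\in\cA$. A word $\bu$ is a witness for $w$ up to length $h$ for all orders in $\cO$ with least letter $a$ if and only if
\[
x\in\{a,y\}\quad\text{whenever $apy\in F(w)$, $|apy|\le h$, and $px$ is a prefix of $\bu$.}
\]
In that case it is such a witness for every order with least letter $a$.
\end{lem}

\begin{proof}
If $x\in\{a,y\}$, then $x\le y$ in every order with least letter $a$. If not, then $y<x$ in some such order belonging to $\cO$. Now apply \eqref{eq:W}.
\end{proof}

Call a letter $x$ a \emph{centre} of $p$ in $w$ if $x\in\{y,z\}$ for all letters $y,z$ with $ypz\in F(w)$.

\begin{lem}\label{L:local}
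If a finite word $w$ is not episturmian, then some word $p$ with $2|p|+4\le|w|$ has no centre in $w$.
\end{lem}

\begin{proof}
Write $w=yvz$, where $y,z$ are letters. We prove by induction on $|w|$ that there is a word $p$ without centre such that
\begin{equation}\label{eq:parikh}
|v|_e\ge2|p|_e\ \text{ for every letter $e$, with strict inequality for at least two letters.}
\end{equation}
If $w$ has no separating letter, then $v$ contains two distinct letters, and the empty word $p$ will do.

Suppose that $x$ is separating. Add an $x$ at each end of $w$ that does not already carry one. The result has the form $\psi_x(w')x$. By (E1), $w'$ is not episturmian, and so it has at least two occurrences of letters other than $x$. Hence $|w|\ge|\psi_x(w')x|-2>|w'|$.

For a word $q$, put $q^*=\psi_x(q)x$. For letters $e,f$, we claim that
\[
eqf\in F(w')\ \Longrightarrow\ eq^*f\in F(w).
\]
Indeed, $eq^*f$ occurs in $\psi_x(w')x$. This occurrence uses no added letter, because the neighbour of an added letter is not $x$, whereas $q^*$ begins and ends with $x$.

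Write $w'=y'v'z'$, and let $p'$ be given by the induction hypothesis. By the claim, $p=(p')^*$ has no centre in $w$, and $(v')^*$ is a factor of $v$. For $e\ne x$ we have $|(v')^*|_e-2|p|_e=|v'|_e-2|p'|_e$, which is non-negative, and positive for at least one such $e$. Also $|(v')^*|_x-2|p|_x=|v'|-2|p'|-1\ge1$. This proves \eqref{eq:parikh}.
\end{proof}

A \emph{crossing} with \emph{core} $p$ is a pair of factors $ypz$, $y'pz'$, where $y,z,y',z'$ are letters and $\{y,z\}\cap\{y',z'\}=\emptyset$. A pairwise intersecting family of sets of size at most two with no common element consists of the three sides of a triangle. So, if $p$ has no centre, then either $p$ is the core of a crossing, or the sets $\{y,z\}$ with $ypz\in F(w)$ are exactly $\{a,b\}$, $\{b,c\}$, $\{a,c\}$ for three distinct letters $a,b,c$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By (E3), (i) implies (ii) and (iv), and clearly (ii) implies (iii). Suppose that (i) fails. By Lemma~\ref{L:local}, applied to a factor if $w$ is infinite, some $p$ with $|p|+2\le h$ has no centre. We show that (iii) and (iv) fail.

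\smallskip\noindent\emph{Failure of (iii).} There are factors $y_ipz_i$, $i=1,2,3$, such that the sets $\{y_i,z_i\}$ have no common element. In particular the $y_i$ are not all equal. Let $\bu$ be a witness as in (iii) for $\cB=\{y_1,y_2,y_3\}$. If $p$ began with $qe$ and $\bu$ with $qx$, where $x\ne e$, then Lemma~\ref{L:complete} would give $x=y_i$ for all $i$. So $\bu$ begins with $px$ for some letter $x$. The same lemma gives $x\in\{y_i,z_i\}$ for all $i$, a contradiction.

\smallskip\noindent\emph{Failure of (iv).} Suppose first that there is a crossing $ypz$, $y'pz'$. There is an order in which $y$ is least, $y'$ is greatest, and $z<z'$. A witness $\bu$ for this order and its opposite would satisfy
\begin{equation}\label{eq:cross}
\bu_{[|p|+1]}\le pz<pz'\le\bu_{[|p|+1]},
\end{equation}
which is absurd.

Otherwise we have a triangle. After renaming its letters, $F(w)$ contains $apb$, $bpc$, and one of $cpa$, $apc$. Let $Q$ list the other letters of $\cA$, and let $\rev Q$ be the reversed list. Consider the three orders
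\[
a<b<Q<c,\qquad b<c<\rev Q<a,\qquad
\begin{cases}c<a<Q<b&\text{if }cpa\in F(w),\\ a<c<Q<b&\text{otherwise.}\end{cases}
\]
Every pair of distinct letters is ordered in both ways among these three. By \eqref{eq:W}, a common witness cannot differ from $p$ in its first $|p|$ letters. Its next letter must then be one of the two least letters of each order. But $\{a,b\}\cap\{b,c\}\cap\{a,c\}=\emptyset$.
\end{proof}

The next two examples show that the length and the number three are optimal.

\begin{example}
Let $n\ge4$, $h=\lfloor n/2\rfloor$, and $w=a^{n-h}ba^{h-2}b$. The factors $a^h$ and $ba^{h-2}b$ form a crossing, so $w$ is not episturmian, by (E3) and \eqref{eq:cross}. Yet Lemma~\ref{L:complete} shows that $a^\omega$ is a witness up to length $h-1$ for every order.
\end{example}

\begin{example}
The words $abca$ and $(abc)^\omega$ have no separating letter. For both of them, $(bca)^\omega$ is a witness for every order whose least letter is not $c$, and the letters $a,b,c$ play symmetric roles in $(abc)^\omega$. So, for $k\ge3$, three cannot be replaced by two in (iii) or (iv).
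\end{example}

A convenient complete set consists of the $k$ rotations of one order and their opposites. It gives a direct extension of \eqref{eq:two}.

\begin{cor}
Let $\cA=\{a_i: i\in\mathbb Z/k\mathbb Z\}$. An infinite word $\bt$ is episturmian in the wide sense if and only if there is an infinite word $\bu$ such that
\[
a_i\bu\le\min(\bt)\le\max(\bt)\le a_{i-1}\bu
\]
for each of the $k$ orders $a_i<a_{i+1}<\dots<a_{i-1}$.\qed
\end{cor}

\section{A characterization of the sets of orders that suffice}

\begin{thm}\label{T:orders}
Let $k\ge3$ and let $\cO$ be a set of orders. The following properties are equivalent:
\begin{enumerate}[(i)]
\item $\cO$ is complete;
\item every finite word with a witness common to the orders in $\cO$ is episturmian;
\item whether a finite word $w$ is episturmian is determined by the words $\min(w)$ for the orders in $\cO$;
\item whether an infinite word $\bt$ is episturmian in the wide sense is determined by the words $\min(\bt)$ for the orders in $\cO$;
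\item every infinite word that is its own witness for the orders in $\cO$ is standard episturmian;
\item every infinite word $\bs$ such that $\min(\bs)=e\bs$ for each order in $\cO$, with least letter $e$, is a standard Arnoux--Rauzy sequence on $\cA$.
\end{enumerate}
In particular, each of these properties requires at least $2k$ orders.
\end{thm}

\begin{proof}
Suppose that $\cO$ is complete. Theorem~\ref{T:main} gives (ii)--(iv), and Lemma~\ref{L:complete} with (E2) gives (v). Under the hypothesis of (vi), Lemma~\ref{L:complete} gives $e\bs\le\min(\bs)$ for every order, where $e$ is its least letter. Moreover, for each letter $e$, all prefixes of $e\bs$ are factors of $\bs$. So equality holds for every order, and (E2) applies.

Now suppose that $\cO$ is not complete. As $k\ge3$, there are distinct letters $a,x,y$ such that $x<y$ in every order of $\cO$ with least letter $a$.

\smallskip\noindent\emph{Failure of (ii)--(iv).} Let $\bs$ be a standard Arnoux--Rauzy sequence on $\cA$ beginning with $x$. By (E2), $F(y\bs)=F(\bs)$, and this set contains $ex$ for every letter $e$. Let $w$ be either $y\bs$ or a prefix of it containing all the words $ex$. Then $w$ is episturmian. The word $aw$ contains $ay$ and $xx$, so it has no separating letter and is not episturmian, even in the wide sense.

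Consider an order in $\cO$ with least letter $e$. We have $\min(w)_{[2]}\le ex<ay$. Every factor of $aw$ that is not a factor of $w$ begins with $ay$. Hence $\min(aw)=\min(w)$. This disproves (iii) and (iv), and also (ii), since $w$ has a witness.

\smallskip\noindent\emph{Failure of (v) and (vi).} Define a morphism by
\[
\chi(x)=x,\qquad \chi(y)=xyxay,\qquad \chi(e)=xe\quad(e\ne x,y).
\]
For every letter $e$, the word $\chi(e)$ ends with $e$, and $\chi(e)x$ begins with $xe$. Let $\bs'$ be a standard Arnoux--Rauzy sequence on $\cA$ beginning with $y$, and put $\bs=\chi(\bs')$. This word is uniformly recurrent and begins with $xy$. It contains $xy$, $xa$, $ay$, so it is not episturmian.

Let $e\bz$ be a suffix of $\bs$. We check that $\bs\le\bz$ for each order in $\cO$ with least letter $e$. Suppose first that this $e$ ends a block $\chi(e)$, so that $\bz=\chi(\bz')$ with $e\bz'$ a suffix of $\bs'$. By (E2) and Lemma~\ref{L:complete}, either $\bz'=\bs'$, or $\bs'$ and $\bz'$ begin with $qe$ and $qf$, where $f\ne e$. In the latter case $\bs$ and $\bz$ begin with $\chi(q)xe$ and $\chi(q)xf$. So $\bs\le\bz$. At all other positions, either $e=x$ and $\bz$ does not begin with $x$, or $e=y$ and $\bz$ begins with $xa$, or $e=a$ and $\bz$ begins with $y$. In each case $\bs<\bz$.

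Finally, all prefixes of $e\bs'$ are factors of $\bs'$, so all prefixes of $e\bs$ are factors of $\bs$. Thus $\min(\bs)=e\bs$ for every order in $\cO$.
\end{proof}

\section{Two-sided inequalities and fine words}

A \emph{two-sided witness} for $w$ and an order is a common witness for that order and its opposite. For infinite words this is exactly \eqref{eq:two}, with $a$ and $b$ the extreme letters. Call a word \emph{uncrossed} if it has no crossing; this is Property $\mathcal P$ of \cite{R}.

\begin{prop}\label{P:two}
A finite or infinite word $w$ has a two-sided witness for each order if and only if it is uncrossed.
\end{prop}

\begin{proof}
ONLY IF part: see \eqref{eq:cross}.

IF part: take an order with least letter $a$ and greatest letter $b$. If $a$ does not occur in $w$, put $\bu=b^\omega$. Otherwise let $\bu$ be $a^{-1}\min(w)$, followed by $b^\omega$ if $w$ is finite. Then $\bu$ is a witness for the order. If it is not a witness for the opposite order, there are a factor $bpz'$ of $w$ and a prefix $pz$ of $\bu$ with $z<z'$. Then $z\ne b$, so $apz$ is a prefix of $\min(w)$. Also $z'\ne a$. Thus $apz$, $bpz'$ is a crossing.
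\end{proof}

An infinite word $\bt$ is \emph{fine} if there is one word $\bs$ such that $\min(\bt)=a\bs$ for every order, where $a$ is the least letter. Glen \cite{G} proved that the fine words containing every letter are the strict episturmian and strict episkew words on $\cA$; in particular, they have a separating letter. Except on three letters, there is no need to assume that $\bs$ is independent of the order.

\begin{thm}\label{T:fine}
Let $k\ne3$. An infinite word $\bt$ is fine if and only if, for each order, with least letter $a$ and greatest letter $b$, there is a word $\bu$ such that $\min(\bt)=a\bu$ and $\max(\bt)=b\bu$. For $k=3$ this is false, even for uniformly recurrent words.
\end{thm}

\begin{proof}
Fine words clearly satisfy the condition. Conversely, assume that it holds. Then $\bt$ is uncrossed by Proposition~\ref{P:two}. We use the following observation:
\begin{equation}\label{eq:ls}
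\text{if $qe$ and $qf$ are left special and $e\ne f$, then $q$ has no centre.}
\end{equation}
Indeed, a centre would have to equal both $e$ and $f$.

Suppose that some word has no centre, and let $p$ be a shortest one. Then $p$ is left special, and the sets $\{y,z\}$ with $ypz\in F(\bt)$ form a triangle on letters $a,b,c$. As $k\ne3$, there is a fourth letter $d$. Take an order with extreme letters $a$ and $d$, and the corresponding $\bu$. All prefixes of $\bu$ are left special, so $p$ is one of them, by \eqref{eq:ls} and the minimality of $p$. But then $dpz\in F(\bt)$ for some letter $z$, a contradiction.

Hence every word has a centre. By \eqref{eq:ls}, the words $\bu$ for the various orders coincide, and $\bt$ is fine. A counterexample for $k=3$ is given in Proposition~\ref{P:3n}.
\end{proof}

\section{A characterization of recurrent uncrossed words}

We start from the following reduction, due to Richomme \cite[Section~5]{R}.

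\begin{enumerate}[(E4)]
\item Episturmian morphisms preserve recurrent uncrossed words. Every recurrent uncrossed word is episturmian or has the form $\mu(\bt')$, where $\mu$ is an episturmian morphism and $\bt'$ is a recurrent uncrossed word on three letters $a,b,c$ containing $ab$, $bc$, and $ca$.
\end{enumerate}

Such a word $\bt'$ contains none of $aa$, $bb$, $cc$. We call a word on $\{a,b,c\}$ with this property a \emph{walk}, and its factors of length $2$ its \emph{steps}. A \emph{cyclic word} is a non-empty finite word $V$ taken up to conjugacy. Its factors are those of $V^\omega$, and it is a \emph{cyclic walk} if $V^\omega$ is a walk.

For $g\in\{a,b,c\}$, let $\Phi_g$ be the map on finite or cyclic walks that replaces each step $eg$ by $ee'eg$, where $e'$ is the third letter. For example, $\Phi_c$ replaces $ac$ by $abac$ and $bc$ by $babc$. Insertion maps of this kind appear in Paris-Romaskevich's study of triangle tiling billiards \cite{PR}. Put
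\[
Z_0=bac,\qquad Z_{2n+1}=ba(bca)^n,\qquad Z_{2n+2}=baca(bca)^n\qquad(n\ge0),
\]
and define morphisms $f_j$ ($j\ge1$) and $\tau_0,\dots,\tau_4$ on $\{0,1,2,3\}$ by the table
\[
\begin{array}{c|c|ccccc}
 &f_j&\tau_0&\tau_1&\tau_2&\tau_3&\tau_4\\\hline
0&Z_0&0&02&02&3&3\\
1&Z_j&1&12&12&12&12\\
2&Z_{j+1}&02&2&3&02&1\\
3&Z_{j+2}&3&32&32&102&102
\end{array}
\]

\begin{thm}\label{T:class}
A cyclic walk is uncrossed if and only if it can be obtained from a power of $ab$ or of $abc$ by finitely many of the following operations, in which $W$ is any cyclic word on $\{0,1,2,3\}$:
\begin{enumerate}[(R1)]
\item permute the letters, or reverse the word;
\item apply $\Phi_c$;
\item replace $f_j(W)$ by $f_{j+2}(W)$;
\item replace $f_1(W)$ by $f_2\tau_0(W)$;
\item replace $f_2(W)$ by $f_2\tau_1(W)$, $f_2\tau_2(\rev W)$, $f_2\tau_3(W)$, or $f_2\tau_4(\rev W)$.
\end{enumerate}
A recurrent infinite word has a two-sided witness for each order if and only if it is episturmian or has the form $\mu(\bt')$, where $\mu$ is an episturmian morphism and $\bt'$ is a recurrent walk each of whose factors occurs in a cyclic walk obtained in this way.
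\end{thm}

We need five lemmas and some terminology. A \emph{match} with core $p$ is a pair of factors $ypz$, $y'pz'$ with letters $y\ne y'$ and $z\ne z'$. Identify $a,b,c$ with $0,1,2$ modulo $3$, and give a step $ef$ the sign $f-e=\pm1$. A factor $efe$ is a \emph{turn} at $f$. It is a \emph{peak} if its signs are $+,-$, and a \emph{valley} otherwise.

In a walk, a crossing cannot have empty core. Consider a match whose core has first letter $\alpha$ and last letter $\beta$, and let $\ell,r$ be the signs of $y\alpha$ and $\beta z$. Then $y,y'=\alpha\mp\ell$ and $z,z'=\beta\pm r$. So the match is \emph{not} a crossing precisely when $\beta-\alpha=\pm(\ell-r)$, that is, when
\begin{equation}\label{eq:sign}
\alpha=\beta\iff\ell=r.
\end{equation}
We call two labels $(\alpha,\ell)$ and $(\beta,r)$ \emph{compatible} if \eqref{eq:sign} holds. Among the walks $ypz$ with a given non-empty core $p$, exactly one pair is a crossing.

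\begin{lem}\label{L:phi}
A cyclic walk $V$ is uncrossed if and only if $\Phi_c(V)$ is. Moreover, $\Phi_c(V)$ has at least as many turns as $V$.
\end{lem}

\begin{proof}
We may assume that $c$ occurs. Call the words between consecutive occurrences of $c$ \emph{gaps}. They alternate between $a$ and $b$. The map $\Phi_c$ lengthens each gap by two, keeping its first and last letters, and so does not lower the number of turns.

Consider a match whose core contains $c$. The two gaps preceding the first $c$ of the core are different. Either they end in different letters, which are then the left letters of the match; or one is a proper suffix of the other, and the left letters are determined by the first letter of the shorter one. The same applies on the right. Thus such matches in $V$ and in $\Phi_c(V)$ correspond to each other, with the same four outer letters.

A crossing whose core $p$ avoids $c$ consists of $cpc$ and a word $ypz$ avoiding $c$. So $p$ is a gap occurring in the interior of another gap $q$. This happens exactly when $|q|\ge|p|+3$, or when $|q|=|p|+2$ and the first letters differ. That condition is unchanged by $\Phi_c$.
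\end{proof}

The next notion is a coloured variant of the order conditions describing interval exchange languages \cite{FZ}, and Lemma~\ref{L:move} is modelled on Rauzy induction \cite{Ra}.

A \emph{frame} is a pair $(L,R)$ of binary trees, each with leaves $0,1,2,3$ and with internal nodes coloured $a$, $b$, or $c$. We write $\alpha[S,T]$ for the tree with root colour $\alpha$, subtree $S$ on the side $-$, and subtree $T$ on the side $+$. For distinct leaves $e,e'$, the label $L(e,e')$ consists of the colour of the node separating them and the side containing $e$; likewise for $R$. A cyclic word \emph{fits} the frame if $L(e,e')$ and $R(g,g')$ are compatible for each of its matches $eqg$, $e'qg'$. Fitting is unaffected by permuting the colours or by mirroring both trees. Swapping the trees corresponds to reversing the word. Put
\[
D=\bigl(b[0,a[1,c[2,3]]],\ a[c[0,2],b[1,3]]\bigr),\qquad
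E=\bigl(b[0,c[1,a[2,3]]],\ a[c[0,b[1,3]],2]\bigr).
\]
Call a cyclic walk \emph{normal} if it has a peak, all its peaks are at $b$, and it has no valley at $b$.

\begin{lem}\label{L:code}
Every uncrossed normal cyclic walk has the form $f_j(W)$, where $W$ contains the letter $1$. For any cyclic word $W$, the walk $f_j(W)$ is uncrossed if and only if $W$ fits $D$ (for odd $j$) or $E$ (for even $j$).
\end{lem}

\begin{proof}
Cut a normal cyclic walk before each occurrence of $ba$. The pieces are words $Z_n$, at least one of them with $n>0$. Conversely, every such product is normal. Powers of $Z_0$ are uncrossed and powers of $0$ fit every frame, so we may leave them aside.

Consider first a match whose non-empty core $p$ avoids $ba$. If $|p|=1$, then one of the two factors has no turn at $p$, and \eqref{eq:sign} holds. Let $|p|\ge2$. The first letter of $p$ is entered with both signs. It is not $b$, since a $b$ entered with sign $-$ is followed by $a$. As there is no peak at $a$ or $c$, the first step of $p$ has sign $+$. So do all its steps, because $p$ contains no peak. Its last letter is left with sign $-$ in one factor, and hence is $b$. By \eqref{eq:sign}, we have a crossing exactly when $p$ is a maximal ascending run lying in the interior of another one. The ascending runs of $Z_1b,Z_2b,Z_3b,\dots$ have $1,2,4,5,7,8,\dots$ steps, and all end with $b$. Such a crossing therefore exists exactly when two pieces $Z_n,Z_{n'}$ occur with $n>0$ and $n'\ge n+3$. This proves the first assertion, and shows that no $f_j(W)$ has a crossing of this kind.

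Since $ba$ marks the cuts, the matches of $f_j(W)$ whose core contains $ba$ correspond exactly to the matches of $W$. On the left, two different pieces give the following labels, with the sign $-$ for the piece named first:
\begin{itemize}
\item for $Z_0$ and $Z_n$ with $n>0$, the core begins with $b$;
\item for $Z_n$ and $Z_{n'}$ with $0<n<n'$, it begins at the valley of $Z_n$, which is at $a$ for odd $n$ and at $c$ for even $n$.
\end{itemize}
On the right, with the same convention:
\begin{itemize}
\item for an even index and an odd index, the core ends with $a$;
\item for $Z_0$ and a positive even index, it ends with $c$;
\item for indices $0<n<n'$ of the same parity, it ends with $b$.
\end{itemize}
These are the labels given by $D$ for odd $j$ and by $E$ for even $j$. Now apply \eqref{eq:sign}.
\end{proof}

\begin{lem}\label{L:move}
Let $(L,R)$ be a frame. Suppose that the root of $L$ has colour $\alpha$ and has a leaf $x$ as its child on the side $\ell$, and that the root of $R$ has colour $\beta$ and has a leaf $y\ne x$ as its child on the side $r$. Suppose that $(\alpha,\ell)$ and $(\beta,r)$ are compatible.

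Form $L'$ from $L$ by deleting the root and $x$, and replacing the leaf $y$ by a node of colour $\alpha$ with $x$ on the side $\ell$ and $y$ on the other side. Form $R'$ from $R$ by deleting the root and $y$, and replacing the leaf $x$ by a node of colour $\beta$ with $y$ on the side $r$ and $x$ on the other side.

Then every cyclic word fitting $(L,R)$ is an image under $x\mapsto xy$ or under $y\mapsto xy$, the other letters being fixed. The image of $W$ fits $(L,R)$ if and only if $W$ fits $(L',R)$ in the first case, or $(L,R')$ in the second.
\end{lem}

\begin{proof}
Factors $xy'$ and $x'y$ with $x'\ne x$ and $y'\ne y$ would form a match with the incompatible labels $(\alpha,\ell)$ and $(\beta,-r)$. So, in a fitting word, either every $x$ is followed by $y$, or every $y$ is preceded by $x$. This proves the first assertion.

By symmetry it suffices to treat $\sigma:y\mapsto xy$. In $\sigma(W)$, the image of a letter begins at each letter other than $y$. A match with empty core that involves $xy$ has the compatible labels $(\alpha,\ell)$ and $(\beta,r)$. In every other match, both left letters end the image of a letter. These matches therefore correspond exactly to the matches $eqg$, $e'qg'$ of $W$, and have the same left letters $e,e'$. Their right letters are
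\begin{itemize}
\item $g$ and $g'$, if neither of these is $y$;
\item $x$ and $g'$, if $g=y$ and $g'\ne x$;
\item $y$ and a letter other than $y$, if $g=y$ and $g'=x$.
\end{itemize}
In each case their label in $R$ equals $R'(g,g')$.
\end{proof}

\begin{lem}\label{L:tau}
The cyclic word $\tau_0(W)$ fits $E$ if and only if $W$ fits $D$. Each of $\tau_1(W)$, $\tau_2(\rev W)$, $\tau_3(W)$, $\tau_4(\rev W)$ fits $E$ if and only if $W$ does. Every cyclic word fitting $E$ has one of these five forms.
\end{lem}

\begin{proof}
Apply Lemma~\ref{L:move} four times, to $E$ and to the frames $H$, $H_1$, $H_2$ below.
\[
\begin{array}{c|c|c|l|l}
\text{from}&\text{morphism}&\text{to}&\text{left tree}&\text{right tree}\\\hline
E&2\mapsto02&D'&b[0,c[1,a[2,3]]]&c[a[0,2],b[1,3]]\\
E&0\mapsto02&H&c[1,a[b[0,2],3]]&a[c[0,b[1,3]],2]\\
H&1\mapsto12&H_1&a[b[0,c[1,2]],3]&a[c[0,b[1,3]],2]\\
H&2\mapsto12&H_2&c[1,a[b[0,2],3]]&c[0,b[a[1,2],3]]\\
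H_1&3\mapsto32&E_1&b[0,c[1,a[2,3]]]&a[c[0,b[1,3]],2]\\
H_1&2\mapsto32&E_2&a[b[0,c[1,2]],3]&c[0,b[1,a[3,2]]]\\
H_2&1\mapsto10&E_3&a[b[c[1,0],2],3]&c[0,b[a[1,2],3]]\\
H_2&0\mapsto10&E_4&c[1,a[b[0,2],3]]&b[a[c[0,1],2],3]
\end{array}
\]
The frame $D'$ is $D$ with the colours $a,c$ exchanged, and $E_1=E$. The last three frames arise from $E$ as follows:
\begin{itemize}
\item $E_2$: rename $0123\to0132$ and $abc\to acb$, and swap the trees;
\item $E_3$: rename $0123\to3201$ and $abc\to cab$, and mirror both trees;
\item $E_4$: rename $0123\to3210$ and $abc\to cba$, mirror both trees, and swap them.
\end{itemize}
The first morphism in the table is $\tau_0$. Composing the three morphisms on the way from $E$ to $E_i$ with the corresponding renaming of the leaves gives $\tau_i$.
\end{proof}

\begin{lem}\label{L:close}
Every factor of a recurrent uncrossed walk $\bt$ occurs in an uncrossed cyclic walk.
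\end{lem}

\begin{proof}
Let $v$ be a factor of length $n\ge2$. By recurrence, there is a word $C$ beginning with $v$ such that $Cv\in F(\bt)$. All factors of length at most $n$ of the cyclic word $C$ are factors of $\bt$.

For a finite family of cyclic words, let $N(q)$ be the total number of positions at which $q$ occurs. Consider the families having the same numbers $N(q)$ as $C$ for $|q|\le n$. They consist of walks of total length $|C|$, so there are finitely many of them. Let $\kappa_m$ be the sum of $N(ypz)N(y'pz')$ over all possible crossings with $|p|=m$. Choose a family for which $(\kappa_1,\kappa_2,\dots)$ is lexicographically least.

Suppose that $\kappa_m>0$, and let $ypz$, $y'pz'$ contribute to it. Since $\bt$ is uncrossed, $m+1\ge n$. Form the directed multigraph on the words of length $m+1$ having, for each word $q$ of length $m+2$, exactly $N(q)$ edges from its prefix to its suffix. Replace one edge $ypz$ and one edge $y'pz'$ by $ypz'$ and $y'pz$. No in-degree or out-degree changes, so the new graph decomposes into closed paths. These give a family with the same $N(q)$ for $|q|\le m+1$. Only one crossing is possible with core $p$, and the new edges do not belong to it. Thus $\kappa_m$ decreases while $\kappa_1,\dots,\kappa_{m-1}$ are unchanged, a contradiction.

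Hence all members of the family are uncrossed, and one of them contains $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
IF part, for cyclic walks: powers of $ab$ and $abc$ are uncrossed. By Lemmas~\ref{L:phi}, \ref{L:code}, and~\ref{L:tau}, each operation preserves this property.

\smallskip\noindent
ONLY IF part, for cyclic walks: let $V$ be uncrossed. We use induction on the number of turns and, when this is unchanged, on the length. If $V$ has no turn, it is a power of $abc$ or of its reversal. Otherwise it has both peaks and valleys. A peak and a valley at the same letter form a crossing, so one of the two kinds occurs at a single letter. Transposing two letters exchanges the kinds. After (R1), we may therefore assume that $V$ is normal, and then so is $\rev V$.

By Lemma~\ref{L:code}, $V=f_j(W)$ and $\rev V=f_{j'}(W_1)$, where $W$ and $W_1$ contain $1$. Reversing if necessary, assume that $j\ge j'$. Note that the number of turns of $f_j(W)$ is twice the number of non-zero letters of $W$.

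\smallskip\noindent\emph{Case 1: $j\ge3$.} Then $V$ arises by (R3) from $f_{j-2}(W)$, which is uncrossed, has the same number of turns, and is shorter.

\smallskip\noindent\emph{Case 2: $j=1$.} Then $j'=1$, so $V$ contains $baba$ and $abab$. Being uncrossed, it avoids $cabc$ and $cbac$. Being normal, it avoids $cac$ and $cbc$. So either $V$ is a power of $ab$, or all its gaps have length at least $3$ and $V=\Phi_c(V')$ for a shorter cyclic walk $V'$. By Lemma~\ref{L:phi}, $V'$ is uncrossed and has no more turns than $V$.

\smallskip\noindent\emph{Case 3: $j=2$.} Here $W$ fits $E$. If $W=\tau_0(W')$, then $V$ arises by (R4) from the uncrossed walk $f_1(W')$, which has the same number of turns. It is shorter, because the images of $0,1,2,3$ have lengths $3,2,4,5$ under $f_1$ and $3,4,8,7$ under $f_2\tau_0$, and $W'$ contains $1$.

Otherwise $W$ contains $2$ as well as $1$. By Lemma~\ref{L:tau}, $V$ arises by (R5), with some $\tau_i$, from an uncrossed walk $f_2(W')$. No $\tau_i(2)$ contains both $1$ and $2$, so $W'$ is not a power of $2$. For $1\le i\le4$, the images of $0,1,2,3$ under $\tau_i$ contain $1,2,1,2$ non-zero letters, respectively. Hence $f_2(W')$ has fewer turns than $V$. This completes the induction.

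\smallskip
The assertion on recurrent words now follows from Proposition~\ref{P:two}, (E4), and Lemma~\ref{L:close}. For its IF part, note that any crossing of $\bt'$ would lie in a single factor of $\bt'$.
\end{proof}

It remains to give the example promised in Theorem~\ref{T:fine}.

\begin{prop}\label{P:3n}
There is a uniformly recurrent uncrossed walk $\br$ that contains all six steps and has complexity $3n$ for all $n\ge1$. For each order on $\{a,b,c\}$, the words $\min(\br)$ and $\max(\br)$ differ only in their first letter, but $\br$ is not fine.
\end{prop}

\begin{proof}
The map $\Theta=\Phi_a\Phi_b\Phi_c$ acts as a substitution on the six steps. The image of a step $eg$ contains $eg$, $ee'$, and $e'e$, where $e'$ is the third letter. It follows that this substitution is primitive. So there is a uniformly recurrent walk $\br$ whose factors are those of the words $\Theta^n(ab)$, and $F(\br)$ is stable under $\Theta$. These words are nested, and each occurs in a cyclic walk that is uncrossed by Lemma~\ref{L:phi}. Hence $\br$ is uncrossed. It contains all six steps, so it has no separating letter and is not fine.

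The factors $\Theta(ac)=acbcabcbac$ and $\Theta(cb)=cbcacb$ show that $ac$, $bc$, and $cb$ are left special. For a walk $yp$ with $p$ non-empty, $\Phi_g(yp)$ ends with $y\Phi_g(p)$. Thus $\Theta^n(ac)$, $\Theta^n(bc)$, and $\Theta^n(cb)$ are left special for all $n$. They begin with $a$, $b$, and $c$, and their lengths are unbounded.

Two distinct left special factors cannot have the same length and the same first letter. If they did, their longest common prefix would have all four two-sided extensions, which include a crossing. So there are exactly three left special factors of each positive length, and they are the prefixes of three infinite words $\bu^a,\bu^b,\bu^c$, beginning with $a,b,c$. Each has exactly two left extensions, whence the complexity is $3n$.

Take an order $x<g<y$. By Proposition~\ref{P:two}, it has a two-sided witness $\bu$. All prefixes of $x\bu^g$ and $y\bu^g$ are factors of $\br$, so
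\[
x\bu\le\min(\br)\le x\bu^g\qquad\text{and}\qquad y\bu^g\le\max(\br)\le y\bu.
\]
Therefore $\bu=\bu^g$, and all four inequalities are equalities.
\end{proof}

\begin{cor}
There is a recurrent ternary word with Property $\mathcal P$, containing $ab$, $bc$, and $ca$, that is not a suffix of a morphic image of a Sturmian or periodic word. Thus the question in the conclusion of \cite{R} has a negative answer.
\end{cor}

\begin{proof}
A morphic image of a Sturmian word is either periodic or has complexity $n+C$ for some constant $C$ and all large $n$ \cite{C}. The word $\br$ has complexity $3n$.
\end{proof}

\begin{rem}
The results of Sections~3--5 make no recurrence assumption, but Theorem~\ref{T:class} does. We have not determined whether every finite uncrossed walk occurs in an uncrossed cyclic walk. For finite and non-recurrent words, our description of the order-by-order condition is the one in Proposition~\ref{P:two}.
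\end{rem}

\end{document}
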